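# Criticality of resonance bifurcations from robust cycles in cubic equivariant and Lotka–Volterra systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the direction of the resonance bifurcation for a class of robust homoclinic cycles in cubic vector fields with symmetry $\mathbb Z_n\ltimes\mathbb Z_2^n$, $n\ge4$. The answer depends on the number $l$ of non-zero coordinates of each equilibrium. For $l=1$ and $l=2$ the bifurcation is supercritical at all parameter values. For every $l\ge3$ it can be subcritical. In general dimension, supercriticality was previously known only for $l=1$ and small transverse eigenvalues. For $l=1$ we also find the period of the bifurcating orbit in closed form, up to an exponentially small error.

The method does not need the cyclic symmetry. For cycles between single-species equilibria of a Lotka–Volterra system, we show that equal growth rates force supercriticality, and we decide exactly when unequal growth rates can reverse it.

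## 1. Introduction

Heteroclinic cycles persist under perturbations that preserve suitable invariant subspaces, as happens in symmetric systems and in population models [1, 2]. Their stability is usually decided by eigenvalues at the equilibria [2–5]. When the relevant eigenvalue inequality becomes an equality, the cycle undergoes a resonance bifurcation and a periodic orbit of long period typically appears. This has been analysed by Scheel and Chossat [6], Driesse and Homburg [7] and Podvigina [8]. In the general theory, the stability of the new orbit depends on a constant determined by the flow along the connections. That constant is rarely known.

For the cubic system with symmetry $\mathbb Z_4\ltimes\mathbb Z_2^4$, Field and Swift [5] conjectured that the bifurcation is always supercritical. Postlethwaite and Dawes [9] placed this example in a class of cycles in $\mathbb R^n$ whose equilibria have $l$ non-zero coordinates. For $l=1$ they computed the global constant to first order in the sum of the transverse eigenvalues. They deduced supercriticality, and an approximate period, when that sum is small. They also asked for simple examples in which the criticality varies with parameters, and for an extension to Lotka–Volterra systems.

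The closest later work concerns $n=4$, $l=1$, in the form of a cyclic replicator equation. There Wang, Wu and Ruan [10] showed that a stable periodic orbit grows into the cycle and disappears, confirming part of a conjecture of Diekmann and van Gils [11]. We therefore claim no novelty for the qualitative picture in that case.

Here we treat all $n$, with no smallness assumption, and allow $l>1$. We show that the criticality is the sign of one integral, which measures the displacement of the cycle from the hyperplane through its equilibria. This integral can be evaluated or bounded without solving for the connections. For $n=4$ only $l=1,2$ occur, so the Field–Swift conjecture holds for every four-dimensional cycle in the class. It extends to all $n$ when $l\le2$, but not to any larger $l$. We also answer both questions from [9].

Section 2 contains the hypotheses and three theorems. Section 3 proves the first of these, a general bifurcation theorem. Section 4 computes the criticality and proves the other two. Section 5 gives the period, and section 6 concludes. Two technical lemmas are proved in the appendix.

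## 2. Robust cycles

The cubic $\mathbb Z_n\ltimes\mathbb Z_2^n$-equivariant equations with unstable origin are, after scaling time,
$$\dot x_i=x_i\Big(1-\sum_kB_{ik}x_k^2\Big),\qquad B\text{ circulant}.\tag{1}$$
Indices are taken modulo $n$. With $u_i=x_i^2$ and time variable $2t$, this is a special case of the Lotka–Volterra system
$$\dot u_i=u_ig_i(u),\qquad g(u)=r-Bu,\qquad u\in\mathbb R^n_+,\tag{2}$$
where all $r_i>0$ and $B$ is any real matrix. We work with (2) until section 5.

Fix $1\le l\le n-2$ and put $p=n-l-1$. We assume the following for every $j$.

- **(H1)** There is an equilibrium $\xi_j$ whose non-zero coordinates are $u_j,\dots,u_{j+l-1}$. Its $l$ eigenvalues within this subspace (the radial eigenvalues) have negative real parts.
- **(H2)** The other eigenvalues satisfy $e_j:=g_{j+l}(\xi_j)>0$ and $g_{j+l+k}(\xi_j)<0$ for $1\le k\le p$.
- **(H3)** The branch $\phi_j(t)$ of $W^u(\xi_j)$ in $\mathbb R^n_+$ converges to $\xi_{j+1}$.

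The orbit $\phi_j$ lies in the face $F_j$ spanned by $u_j,\dots,u_{j+l}$, in which $\xi_{j+1}$ is a sink. Hence the hypotheses are open in $(r,B)$. The equilibria and connections form a cycle $X$. The contracting eigenvalue at $\xi_j$ is $-c_j=g_{j-1}(\xi_j)$, and the other $p-1$ negative eigenvalues in (H2) are transverse.

For (1) these are the cycles of [9]. We then write $e$, $-c$ and $-s_k=g_{j+l+k}(\xi_j)$, $1\le k<p$, for the eigenvalues, and put $s=\sum s_k$. In [9] it is also assumed that $\xi_{j+1}$ is the only sink in $F_j$. We do not need this, but our counterexamples satisfy it.

Let $G_{ij}=g_i(\xi_j)$ be Hofbauer's characteristic matrix [4], and write $G_{k+l,j}=e_k(\delta_{kj}-N_{kj})$. The matrix $N$ is non-negative, and it is irreducible because $N_{j+1,j}>0$. Let $\varrho$ be its spectral radius. The cycle is asymptotically stable if $\varrho>1$ and unstable if $\varrho<1$ [2, 4, 9]. For (1), $\varrho=(c+s)/e$.

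**Definition 1.** The cycle is *resonant* if $\varrho=1$.

At resonance, the Perron–Frobenius theorem shows that $\ker G$ is spanned by a positive vector and that $q^\top G=0$ for some $q>0$. Thus
$$q\cdot g(u)=(q\cdot r)\,(1-L(u)),\tag{3}$$
where $L$ is linear and $L(\xi_j)=1$ for all $j$.

Let $\Xi$ be the matrix with columns $\xi_j$, so that $B\Xi=r\mathbf 1^\top-G$. If $B\Xi a=0$, multiplication by $q^\top$ gives $\sum a_j=0$. Then $Ga=0$, and so $a=0$. Hence $B$ and $\Xi$ are invertible at and near resonance. For all nearby parameters we may therefore define the linear function $L$ by $L(\xi_j)=1$, and
$$g(u)=(1-L(u))\,r+G\,\Xi^{-1}u,\tag{4}$$
since both sides are affine and agree at $0,\xi_1,\dots,\xi_n$.

**Definition 2.** With $u^*=B^{-1}r$, the *unfolding parameter* and the *criticality index* are
$$\nu=L(u^*)-1,\qquad K=\sum_{j=1}^n\int_{-\infty}^\infty\big(L(\phi_j(t))-1\big)\,dt .$$

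The integrals converge exponentially, and $K$ is continuous in $(r,B)$. By (4), the vector $\tau=\Xi^{-1}u^*$ satisfies
$$G\tau=\nu r.\tag{5}$$
At resonance this gives $\nu=0$ and $\sum\tau_j=1$, so $\tau>0$. Nearby $\tau$ remains positive, and (5) shows that $\nu$ has the sign of $1-\varrho$.

**Theorem 1.** *Suppose that $X$ is resonant at $(r^0,B^0)$ and that $K\neq0$ there. Then there are a neighbourhood $U$ of $X$ and a constant $\kappa>0$ such that, for all $(r,B)$ near $(r^0,B^0)$, the set $U$ contains exactly one periodic orbit if $K\nu>0$, and none otherwise.*

*This orbit is hyperbolic and tends to the cycle as $\nu\to0$. It is asymptotically stable if $K>0$ (the supercritical case) and unstable if $K<0$ (the subcritical case). Its period is*
$$K/\nu+O\big(\exp(-\kappa/|\nu|)\big),$$
*with $K$ and $\nu$ evaluated at $(r,B)$.*

Our main result gives the sign of $K$ in the symmetric case.

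**Theorem 2.** *Consider cycles of (1) satisfying (H1)–(H3), with $n\ge4$.*

*(a) If $l=1$, then $K=n\log(e/c)$, and every resonance bifurcation is supercritical.*

*(b) If $l=2$, then every resonance bifurcation is supercritical.*

*(c) For every $l\ge3$ and $n\ge3l-1$, both supercritical and subcritical resonance bifurcations occur.*

When $l=1$ we can dispense with the symmetry. In that case $G$ and $r$ can be prescribed independently, as we show in section 4.2.

**Theorem 3.** *Let $X$ be a resonant cycle of (2), with $l=1$ and $n\ge4$.*

*(a) If $r_1=\dots=r_n$, then*
$$K=\frac1{r_1}\log\frac{e_1\cdots e_n}{c_1\cdots c_n}>0 .$$

*(b) Fix $G$. If $e_j\ge c_{j+1}$ for all $j$, then $K>0$ for every $r>0$. Otherwise $K<0$ for a non-empty open set of $r$.*

## 3. Proof of theorem 1

We first construct a return map with error bounds. We then relate its affine part to $\nu$ and $K$, and finally find its periodic points. All estimates are uniform for parameters near $(r^0,B^0)$. The constant $\kappa>0$ may decrease from line to line.

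### 3.1 Poincaré maps

For small $h>0$, let $\Sigma_j$ be the section $\{u_{j+l}=h\}$ near the point where $\phi_j$ first meets it. On $\Sigma_j$, let $z\in\mathbb R^l$ be the displacement of $(u_j,\dots,u_{j+l-1})$ from that point, and put
$$y_k=-\log(u_{j+l+k}/h)\quad(1\le k\le p),\qquad \varepsilon=\exp\big(-\kappa\min_ky_k\big).$$

**Lemma 1.** *Let $(z,y)\in\Sigma_{j-1}$, with $|z|$ and $\varepsilon$ small. Its orbit reaches $\Sigma_j$ at a point $(z^+,y^+)$ after a time $T$, and $z^+$ and its first derivatives are $O(\varepsilon)$. If $f$ is affine and $f(\xi_j)=0$, then $I=\int_0^Tf(u(t))\,dt$ satisfies*
$$I=I^0+O(|z|+\varepsilon),\qquad\partial_zI=O(1),\qquad\partial_yI=O(\varepsilon),\tag{6}$$
*where $I^0$ is the time integral of $f$ along $X$ from $\Sigma_{j-1}$ to $\Sigma_j$.*

**Proof.** See the appendix. The estimates are of Shilnikov type (compare [12]) and need no smooth linearisation.

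Integrate $\dot u_i/u_i=G_{ij}+(g_i-G_{ij})$ over the passage, and apply the lemma to $f=g_i-G_{ij}$. Up to terms satisfying estimates of the form (6), we obtain
$$y_1=e_jT,\qquad y_k^+=y_{k+1}-G_{j+l+k,j}T\quad(k<p),\qquad y_p^+=c_jT .$$
In the last equation we used that $\log u_{j-1}$ is a smooth function of $z$ on $\Sigma_{j-1}$. So, up to such terms, $y^+=M_jy$, where
$$(M_jy)_k=y_{k+1}+\frac{|G_{j+l+k,j}|}{e_j}\,y_1,\qquad y_{p+1}:=0 .$$
These are the usual transition matrices [3, 5, 9].

Since $\min y^+_k\ge\text{const}\cdot y_1-O(1)$, the estimates survive composition. With $M=M_n\cdots M_1$, the return map on $\Sigma_0$ is
$$\Pi(z,y)=\big(Z(z,y),\;My+\Psi(z,y)\big),\tag{7}$$
where $Z$, $DZ$ and $\partial_y\Psi$ are $O(\varepsilon)$, $\partial_z\Psi=O(1)$, and $\Psi=\Psi^0+O(|z|+\varepsilon)$. The vector $\Psi^0$ is continuous in the parameters. Taking $f=L-1$ on each passage also gives
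$$\int_{\text{one return}}(L(u)-1)\,dt=K+O(|z|+\varepsilon).\tag{8}$$

### 3.2 Transition matrices

Each $M_j$ has a positive first column and sends the $k$th basis vector to the $(k-1)$th for $k>1$. Since $n>p$, all entries of $M$ are positive. Let $\lambda$ be its Perron eigenvalue, let $\pi>0$ be the normalised left eigenvector, and put $\beta=\pi\cdot\Psi^0$.

**Lemma 2.** *Near resonance, $1-\lambda$ is $\nu$ times a positive continuous function of the parameters. At resonance, $\beta$ is a positive multiple of $K$.*

**Proof.** Define $\omega^j\in\mathbb R^p$ by
$$\omega^j_k=\sum_{m=j+1}^{j+k}G_{j+l+k,m}\,\tau_m .$$
Then $\omega_1^{j-1}=e_j\tau_j$, so $(M_j\omega^{j-1})_k=\omega^j_k$ for $k<p$. Since $G_{j-1,m}=0$ for $m=j-l,\dots,j-1$, row $j-1$ of (5) gives
$$\omega^j_p=c_j\tau_j+\nu r_{j-1}=(M_j\omega^{j-1})_p+\nu r_{j-1}.$$
For small $\nu$, downward induction on $k$ shows that every $\omega_k^j$ is positive. Going once round the cycle gives $\omega^0-M\omega^0=\nu d$, where $d$ is non-negative, non-zero and continuous in the parameters. Hence $(1-\lambda)\,\pi\cdot\omega^0=\nu\,\pi\cdot d$, which proves the first claim.

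At resonance let $V=-\sum q_i\log u_i$. Up to sign, this is the logarithm of the standard average Lyapunov function [2]. By (3), $\dot V=(q\cdot r)(L-1)$. On $\Sigma_0$ we have $V=\tilde q\cdot y+\text{const}+O(|z|)$, where $\tilde q_k=q_{l+k}$. Setting $z=0$ in (7) and (8) gives
$$\tilde q\cdot(My-y+\Psi^0)=(q\cdot r)K+O(\varepsilon)$$
for all $y$ with large entries. The left side is affine in $y$, so $\tilde q^\top M=\tilde q^\top$ and $\tilde q\cdot\Psi^0=(q\cdot r)K$. As $\tilde q>0$, it is a positive multiple of $\pi$. ∎

### 3.3 Periodic points

Write $y=Yy^0+\hat y$, where $y^0>0$ is the right Perron vector with $\pi\cdot y^0=1$, and $Y=\pi\cdot y$. Since $\lambda=1$ at resonance, $M$ contracts $\hat y$ uniformly in a suitable norm. Also $Y^+=\lambda Y+\pi\cdot\Psi$.

If $U$ is small, a periodic orbit in $U$ crosses all the sections in order, so all its coordinates are positive. It gives a periodic sequence of $\Pi$ on which $|\pi\cdot\Psi-\beta|\le|\beta|/2$. Let $Y_{\min}>0$ be the least value of $Y$ on this sequence.

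- If $\beta>0$, the step arriving at the minimum gives $Y_{\min}\ge\lambda Y_{\min}+\beta/2$.
- If $\beta<0$, the step leaving it gives $Y_{\min}\le\lambda Y_{\min}+\beta/2$.

In both cases $\beta(1-\lambda)>0$, which by lemma 2 means $K\nu>0$. Moreover $Y_{\min}\ge Y^*/2$, where $Y^*=\beta/(1-\lambda)$. The contraction of $\hat y$ gives $|\hat y|\le C_0$ on the sequence, for a fixed large $C_0$.

Now assume $K\nu>0$. Where $Y\ge Y^*/2$ and $|\hat y|\le C_0$, we have $\min y_k\ge\text{const}/|\nu|$. Choose $\delta=\exp(-\kappa/|\nu|)$ so that all the $O(\varepsilon)$ terms in (7) are at most $\delta^2$ there, and put $\tilde z=z/\delta$. Every periodic point under consideration lies in the convex set
$$\Omega=\{|\tilde z|\le1,\ |\hat y|\le C_0,\ Y\ge Y^*/2\}.$$
On $\Omega$, in the coordinates $(\tilde z,y)$, the map $\Pi$ differs by $O(\delta)$ in the $C^1$ norm from the affine map $\Pi_0(\tilde z,y)=(0,My+\Psi^0)$.

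Let $\Lambda$ be the linear part of $\Pi_0$. On periodic sequences with the supremum norm, the operator $(a_k)\mapsto(a_{k+1}-\Lambda a_k)$ has an inverse of norm $O(1/|\nu|)$, whatever the period. This follows by summing geometric series in the components $\tilde z$, $\hat y$ and $Y$. The difference $a$ of two periodic sequences of $\Pi$ in $\Omega$ therefore satisfies $\|a\|\le O(\delta/|\nu|)\|a\|$, so it vanishes. This proves uniqueness.

The same bound and the contraction mapping theorem give a fixed point of $\Pi$ within $O(\delta/|\nu|)$ of the fixed point of $\Pi_0$, which has $Y=Y^*$. The corresponding orbit tends to the cycle as $\nu\to0$. One multiplier is $\lambda+O(\delta)$, and the others lie in a fixed disc of radius less than one. Since $\delta=o(|1-\lambda|)$, hyperbolicity and the stability statements follow.

Finally we use Volterra's averaging principle. Integrating $\dot u_i/u_i$ over a period shows that the time average of $u$ is $u^*$. The left side of (8) is therefore exactly $\nu$ times the period, while the right side is $K+O(\delta)$. This completes the proof of theorem 1. ∎

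## 4. Computation of the criticality

### 4.1 A planar connection

The cases $l=1$ and $l=2$ both reduce to the planar system
$$\dot x=-x(R_1W+Cy),\qquad\dot y=y(Ex-R_2W),\qquad W=x+y-1,\tag{9}$$
with $R_1,R_2,E,C>0$. For competitive systems, the fact that its connection stays on one side of the line $W=0$ is familiar from the geometry of carrying simplices [13]. We need quantitative information.

**Lemma 3.** *The unstable branch of $(1,0)$ in $y>0$ converges to $(0,1)$. The integral $J=\int W\,dt$ along it has the following properties.*

*(i) $J=\log(E/C)/\bar R$ for some $\bar R$ in the closed interval between $R_1$ and $R_2$.*

*(ii) If $E>C$ and $R_1\ge R_2$, then $R_2J\ge\log\dfrac{E}{C+R_1-R_2}$.*

*(iii) If $E>C$ are fixed, $R_1,R_2\ge1$ and $\max(R_1,R_2)\to\infty$, then $J\to0$.*

**Proof.** Put $H=Ex+Cy$. Then
$$\dot W=-(R_1x+R_2y)W+(E-C)xy,\qquad\dot H=-(R_1Ex+R_2Cy)W.\tag{10}$$
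Since $W(-\infty)=0$, variation of constants shows that $W$ has the sign of $E-C$ along the whole branch, and vanishes if $E=C$. Hence $H$ is monotone and stays between $E$ and $C$.

The function $R_2^{-1}\log y-R_1^{-1}\log x$ has derivative $Ex/R_2+Cy/R_1$, which is bounded away from zero. As $y$ is bounded, $x\to0$. The limit set is then a compact invariant subset of $\{x=0,\ y>0\}$, so it is the point $(0,1)$.

(i) By (10),
$$\log\frac EC=\int W\,\frac{R_1Ex+R_2Cy}{Ex+Cy}\,dt .$$
The fraction lies between $R_1$ and $R_2$, and $W$ does not change sign.

(ii) Use $\chi=\int_{-\infty}^tW\,dt\in(0,J)$ as time, and put $d=R_1-R_2$. Since $x$ decreases from $1$, we have $y>W$, and so $x\le\exp(-(R_1+C)\chi)$. Therefore
$$\frac{\mathrm d}{\mathrm d\chi}\big(H\exp(R_2\chi)\big)=-dEx\exp(R_2\chi)\ge-dE\exp(-(C+d)\chi).$$
Integration gives $C\exp(R_2J)\ge E-dE/(C+d)=EC/(C+d)$.

(iii) We have $x\le1$ and $y\le E/C$. Evaluating (10) at the maximum of $W$ gives $W\le(E-C)E/(C\max R_i)$, which tends to zero. At each fixed value of $H\in(C,E)$, both $x$ and $y$ therefore have positive limits. In
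$$J=\int_C^E\frac{dH}{R_1Ex+R_2Cy}$$
the integrand is at most $1/C$ and tends to zero pointwise. Hence $J\to0$. ∎

### 4.2 Equilibria on the axes

Let $l=1$, and rescale the coordinates so that the $\xi_j$ are the unit vectors. This does not change $r$, $G$ or $K$. By (4), the flow on $F_j$ is (9) with
$$(R_1,R_2,E,C)=(r_j,r_{j+1},e_j,c_{j+1}).$$
Conversely, by lemma 3, any $r>0$ and any $G$ with zero diagonal and the signs in (H2) define a system satisfying (H1)–(H3). Lemma 3(i) gives
$$K=\sum_j\frac1{\bar r_j}\log\frac{e_j}{c_{j+1}},\qquad\bar r_j\text{ between }r_j\text{ and }r_{j+1}.\tag{11}$$

At resonance, row $j$ of $G\tau=0$ gives $e_{j-1}\tau_{j-1}>c_{j+1}\tau_{j+1}$. The inequality is strict because for $n\ge4$ the row contains a transverse eigenvalue. Multiplying over $j$, we obtain
$$e_1\cdots e_n>c_1\cdots c_n.\tag{12}$$
Equations (11) and (12) prove theorems 2(a) and 3(a).

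If $e_j\ge c_{j+1}$ for all $j$, every term of (11) is non-negative, and by (12) at least one is positive. Suppose instead that $e_j<c_{j+1}$ for some $j$. Put $r_j=r_{j+1}=1$ and let the other rates tend to infinity. The $j$th term of (11) is a fixed negative number. Every other term is either non-positive or tends to zero, by lemma 3(iii). So eventually $K<0$, which is an open condition. This proves theorem 3(b). ∎

For an explicit example, take the symmetric matrix $G$ with $n=4$, $e=2$ and $c=s=1$, and multiply its columns by $2,8,16,1$. The cycle stays resonant, and the ratios $e_j/c_{j+1}$ become $\frac12,1,32,1$. If $r_1=r_2$ and $r_3=r_4$, then
$$K=(5/r_3-1/r_1)\log2 .$$
The criticality changes exactly at $r_3=5r_1$.

### 4.3 Equilibria in coordinate planes

In the symmetric case, scale $u$ so that the coordinates of $\xi_j$ sum to one. Then $L(u)=\sum u_i$, and the equations become
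$$\dot u_i=u_i\big(1-L(u)+(Au)_i\big),\qquad A_{ik}=\alpha_{i-k}.\tag{13}$$
Here $A\xi_j=g(\xi_j)$, and so $\sum\alpha_k=e-c-s$.

Now let $l=2$ and $\xi_1=(a,b,0,\dots,0)$, with $a+b=1$. Put $\theta=b/a$ and $\rho=-\alpha_0$. The radial eigenvalues are $-1$ and $-\rho$, so $\rho>0$. The relations
$$G_{k1}=a(\alpha_{k-1}+\theta\alpha_{k-2})\tag{14}$$
for $k=0,1,2,3$ give
$$\alpha_1=\rho\theta,\quad\alpha_{-1}=\rho/\theta,\quad\alpha_2=e/a-\rho\theta^2,\quad\alpha_{-2}=-c/b-\rho/\theta^2 .$$

On $F_1$ we apply the projective change of variables that relates replicator and Lotka–Volterra equations [2]. Set $x=\theta u_1/u_2$ and $y=u_3/(\theta u_2)$, and use the time $\int u_2\,dt$. Substitution gives (9) with
$$(R_1,R_2,E,C)=(\rho/b,\ \rho/a,\ e/b,\ c/a).$$
In the original time, $\dot u_2/u_2=1-L+\rho u_2W$. Along $\phi_1$ the coordinate $u_2$ goes from $b$ to $a$. Hence
$$K/n=\rho J+\log\theta.\tag{15}$$
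We now impose the resonance condition $e=c+s$.

*The case $\theta\ge1$.* By lemma 3(i), for some $\mu$ between $a$ and $b$,
$$K/n=\mu\log(e/c)+(1-\mu)\log\theta .$$
This is positive unless $e=c$ and $\theta=1$. But $e=c$ forces $n=4$, so that $\alpha_2=\alpha_{-2}$. With $\theta=1$ this gives $e=-c$, which is impossible.

*The case $\theta<1$.* Here $\log\theta<0$, and we need the constraint that the symmetry places on $\rho$. Multiply (14), with $k=1-m$, by $(-\theta)^m$ and sum over $0\le m<n$. The sum telescopes to give
$$a\big(1-(-\theta)^n\big)\rho=-\theta c+\sum_{m=2}^{n-3}(-\theta)^ms_{n-2-m}-(-\theta)^{n-2}e .\tag{16}$$
The middle sum is at most $\theta^2s=\theta^2(e-c)$.

- If $n$ is odd, then $n\ge5$, and the right side of (16) is at most $\theta(1+\theta)(\theta e-c)$.
- If $n$ is even, it is at most $\theta^2(1-\theta^{n-4})e-\theta(1+\theta)c$, and hence at most $(1-\theta^n)\theta(1+\theta)(\theta e-c)$.

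Since $1/a=1+\theta$, both cases give
$$0<\rho\le\theta(1+\theta)^2(\theta e-c).\tag{17}$$
In particular $c<\theta e$. Thus $E>C$ and $R_1>R_2$, so lemma 3(ii) applies. Together with (15) and (17), it yields
$$\frac{(1+\theta)K}{n}\ge\log\frac{e\,\theta^{1+\theta}}{\theta c+(1-\theta)\rho}\ge\log\frac{e\,\theta^\theta}{c+(1-\theta)(1+\theta)^2(\theta e-c)}.\tag{18}$$

To bound the last denominator, note that
$$1+(1-\theta)^2-(1-\theta)(1+\theta)^2=\theta^3+(1-\theta)(1-2\theta)\ge0 .$$
This is clear for $\theta\le\frac12$. For $\theta>\frac12$ it follows from $(1-\theta)(2\theta-1)\le\frac18$. The denominator is therefore at most $\theta e\,(1+(1-\theta)^2)$. On the other hand,
$$\theta^{\theta-1}=\exp\big((1-\theta)\log(1/\theta)\big)>1+(1-\theta)^2 .$$
So the right side of (18) is positive. This proves theorem 2(b). ∎

### 4.4 Subcritical cycles

Let $l\ge3$ and $m=n-2l\ge l-1$. Choose $0<a\le b<1/m$, and put
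$$\gamma=(1,a,\dots,a,b)\in\mathbb R^l,\qquad\hat\gamma=(b,a,\dots,a,1),\qquad|\gamma|=\sum_i\gamma_i .$$
Define an $l\times l$ Toeplitz matrix $\mathcal T=(t_{i-k})$ by
$$t_0=-1,\qquad t_{-k}=0,\quad t_k=a(1-a)^{k-1}\quad(1\le k\le l-2),$$
$$t_{1-l}=1/b,\qquad t_{l-1}=b-a(t_1+\dots+t_{l-2})>0 .$$
It is irreducible, with non-negative off-diagonal entries. Summing the geometric series in each row gives $\mathcal T\gamma=0$. Transposing a Toeplitz matrix reverses the order of its indices, so also $\hat\gamma^\top\mathcal T=0$.

For small $\eta>0$, consider (13) with
$$\alpha_k=\eta t_k\quad(|k|<l),\qquad\alpha_l=m-\eta\sum_{|k|<l}t_k,\qquad\alpha_k=-1\quad(l<k\le n-l).\tag{19}$$
Then $\xi_1=(\gamma,0,\dots,0)/|\gamma|$ is an equilibrium, with radial Jacobian
$$|\gamma|^{-1}\big(\eta\operatorname{diag}(\gamma)\mathcal T-\gamma\mathbf 1^\top\big).$$
By Perron–Frobenius, the first term has a simple eigenvalue $0$, with eigenvector $\gamma$, and its other eigenvalues have negative real parts. The second term moves the eigenvalue $0$ to $-1$ and leaves the others unchanged. So (H1) holds.

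At $\eta=0$, the quantity $|\gamma|G_{i1}=\sum_k\alpha_{i-k}\gamma_k$ equals $m$ for $i=l+1$. It is at most $mb-1<0$ for $l+2\le i\le2l$, where we use $n\ge3l-1$. It is at most $-b$ for $2l<i\le n$. So (H2) holds for small $\eta$. Since $\sum\alpha_k=0$, the resonance condition holds exactly.

**Lemma 4.** *For small $\eta>0$, the system (13), (19) satisfies (H3), and $\xi_2$ is the only sink in $F_1$. Moreover*
$$\lim_{\eta\to0}\frac{|\gamma|K}{n}=(b-a)\log a+a\log b+\log\frac mb .\tag{20}$$

**Proof.** See the appendix.

For $a=b$, the limit (20) is $\log m-(1-b)\log b>0$. As $a\to0$ with $b$ fixed, it tends to $-\infty$. Both signs of $K$ therefore occur, which proves theorem 2(c). ∎

For instance, $l=3$, $n=8$, $b=1/3$ and $a=10^{-3}$ give a subcritical bifurcation for all small $\eta$. It can be unfolded within the symmetric class by varying $e$ in $A=G\Xi^{-1}$.

## 5. The bifurcating periodic orbits

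We return to (1) and write $\sigma=e-c-s$. From (13), $u^*=\mathbf 1/(n-\sigma)$, so $\nu=\sigma/(n-\sigma)$. Periods in (1) are half those in (2). Theorems 1 and 2(a) now give the following.

**Corollary 1.** *Let $l=1$ and $n\ge4$. Near any resonant parameter value, and for small $\sigma>0$, the stable periodic orbit of (1) has period*
$$P=\frac{n(n-\sigma)}{2\sigma}\log\frac ec+O\big(\exp(-\kappa/\sigma)\big).\tag{21}$$

The approximation in [9] is $P\approx n^2(e-c)/(2c\sigma)$. It is recovered from (21) on replacing $n-\sigma$ by $n$ and $\log(e/c)$ by $(e-c)/c$. Both replacements increase the value. This accounts for the overestimate reported in [9] when $s/c$ is not small.

For $n=5$, $c=0.5$, $e=0.7$ and $s_1=s_2=0.05$, the numerical period reported in [9] is $41.169$. The earlier approximation equals $50$ at these values. The main term of (21) is $122.5\log1.4\approx41.22$.

## 6. Discussion

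The criticality of these resonance bifurcations has a geometric meaning. The bifurcation is supercritical when the cycle lies, in the time-integrated sense, on the far side from the origin of the hyperplane through its equilibria.

For equilibria on the axes and equal growth rates, the resonance condition forces this through (12). Neither cyclic symmetry nor small transverse eigenvalues are needed. For symmetric cycles with $l=2$ it is again forced, now with the help of the bound (17). It can fail if the growth rates differ, or if $l\ge3$.

We have not decided whether subcritical symmetric cycles exist for $l\ge3$ and $n<3l-1$. Our results are local to the cycle, so they do not address the global continuation of the periodic orbit considered in [11]. Cycles with positive transverse eigenvalues, and vector fields with terms beyond cubic order, also lie outside our hypotheses.

## Appendix

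**Proof of lemma 1.** Near $\xi_j$ the unstable manifold is a smooth graph over $w=u_{j+l}$. Let $v\in\mathbb R^{n-1}$ be the displacement of the other coordinates from this graph. Then
$$\dot w=w\,a(w,v),\qquad\dot v=S(w,v),$$
where $a(0,0)=e_j$, $S(w,0)=0$, and $\partial_vS(0,0)$ is a stable matrix. Choose an inner product and $h$ so that, on the box $0\le w\le h$, $|v|\le h$, we have $a\ge\kappa_0$ and $\langle\psi,\partial_vS\,\psi\rangle\le-\kappa_0|\psi|^2$ for all $\psi$, with $\kappa_0>0$.

Fix a time $t_0$ by which $\phi_{j-1}$, started on $\Sigma_{j-1}$, has entered $|v|<h$. The state at time $t_0$, the integral $\int_0^{t_0}f\,dt$ and $\log w(t_0)+y_1$ are smooth functions of the initial point $u$, up to the boundary of the orthant. As $\partial_yu=O(\varepsilon)$, they satisfy estimates of the form (6).

We may therefore restart the clock at $t_0$, and let $T$ denote the remaining passage time. The orbit stays in the box until $w(T)=h$, and $T$ is comparable to $y_1$. Moreover
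$$|v|\le h\exp(-\kappa_0t),\qquad w\le h\exp(-\kappa_0(T-t)).$$
With $\varepsilon_0=\exp(-\kappa_0T)$, this gives $w|v|=O(\varepsilon_0)$ and $\int_0^Tw\,dt=O(1)$. Note also that $T\varepsilon_0=O(\varepsilon)$.

Define the smooth functions
$$\Phi(w)=\int_0^w\frac{f(w',0)}{w'a(w',0)}\,dw',\qquad Q=f-wa\,\frac{d\Phi}{dw}.$$
Then $Q(w,0)=0$ and $Q(0,v)=f(0,v)$. In particular $\partial_wQ$, like $\partial_wS$, is $O(|v|)$. We have
$$\int_0^Tf\,dt=\Phi(h)-\Phi(w(0))+\int_0^TQ\,dt .$$
Here $\Phi(h)$ is the integral of $f$ along $\phi_j$ up to $\Sigma_j$. The term $\Phi(w(0))$ and its derivatives in $(z,y)$ are $O(\varepsilon)$.

Write $\phi_{j-1}$ as $(0,\bar v(t))$. Since $S(w,v)-S(0,v)=O(\varepsilon_0)$,
$$|v(t)-\bar v(t)|\le\exp(-\kappa_0t)\,O(|z|+\varepsilon)+O(\varepsilon_0).$$
Also $Q(w,v)-f(0,v)=O(\varepsilon_0)$. Hence $\int_0^TQ\,dt=\int_0^\infty f(0,\bar v)\,dt+O(|z|+\varepsilon)$, which is the first estimate in (6).

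Let $\partial$ denote differentiation with respect to one component of $(z,y)$, and put $\omega=\partial\log w$. Then $\omega(0)=O(1)$, and the variational equations give
$$\frac{d}{dt}|\partial v|\le-\kappa_0|\partial v|+O(\varepsilon_0|\omega|),\qquad\dot\omega=O(w|\omega|+|\partial v|).$$
With $\omega^*=\sup_{[0,T]}|\omega|$, Gronwall's inequality yields
$$|\partial v(t)|\le\exp(-\kappa_0t)|\partial v(0)|+O(\varepsilon_0\omega^*),\qquad\omega^*=O(1+T\varepsilon_0\omega^*).$$
For large $T$ it follows that $\omega^*=O(1)$, and so $\partial T=-\omega(T)/a=O(1)$. At time $T$, both $Q$ and $S$ are $O(\varepsilon_0)$. Therefore
$$\partial\int_0^TQ\,dt=O(|\partial v(0)|+T\varepsilon_0),\qquad\partial\big(v(T)\big)=O(\varepsilon_0).$$
Finally, $\partial_zv(0)=O(1)$ and $\partial_yv(0)=O(\varepsilon)$, and $z^+$ consists of components of $v(T)$. The remaining estimates follow. ∎

**Proof of lemma 4.** Along $\phi_1$ put
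$$\Theta=|\gamma|\exp\int_{-\infty}^t(L(\phi_1)-1)\,dt,\qquad v=\Theta\phi_1 .$$
Then $\dot\Theta=L(v)-\Theta$. In the time $\int dt/\Theta$, denoted by a prime, $v_i'=v_i(Av)_i$.

The orbit $v$ is the strong unstable branch of the equilibrium $(\gamma,0)$ of this system in $F_1$. That equilibrium has one eigenvalue near $m$, and the others are $O(\eta)$. Compact pieces of the branch therefore depend continuously on $\eta\ge0$.

At $\eta=0$, we have $v_1'=-v_1v_{l+1}$ and $v_{l+1}'=mv_1v_{l+1}$, while the other coordinates are constant. The branch then tends to $(0,a,\dots,a,b,m)$. Put $\zeta_i=v_{i+1}/\gamma_i$ for $1\le i\le l$. Given a small $\delta>0$, for all small $\eta$ the branch reaches a point where $v_1<\delta$ and $\zeta$ is within $\delta$ of
$$\zeta^0=(\gamma_2/\gamma_1,\ \dots,\ \gamma_l/\gamma_{l-1},\ m/b).$$

Since $\mathcal T\gamma=0$, the equations can be written
$$\frac{\zeta_i'}{\zeta_i}=\eta\sum_{k\ne i}t_{i-k}\gamma_k(\zeta_k-\zeta_i)+\alpha_iv_1,\qquad\frac{v_1'}{v_1}=-\eta v_1+\frac{\eta v_l}b-v_{l+1},$$
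with $0\le\alpha_i\le2m$. So $\min\zeta_i$ is non-decreasing, and $\log\max\zeta_i$ grows at rate at most $2mv_1$.

Start from the point just described. As long as $\max\zeta_i$ has not doubled, $v_1$ decays exponentially, at a rate bounded below independently of small $\delta$ and $\eta$. Its integral is then $O(\delta)$, so doubling never occurs. Thus $\zeta$ stays bounded, $v_1\to0$, and $\min\zeta_i$ has a limit $\zeta_\infty>0$.

On the limit set, $v_1=0$ and $\min\zeta_i\equiv\zeta_\infty$. Any index attaining this minimum has $\zeta_i'=0$, so every $k$ with $t_{i-k}>0$ attains it too. By irreducibility all $\zeta_i$ are equal. Hence $v\to\zeta_\infty(0,\gamma)$.

The equation for $\Theta$ keeps it in a compact subset of $(0,\infty)$, so both times tend to infinity together, and $\Theta\to\zeta_\infty|\gamma|$. It follows that $\phi_1\to\xi_2$ and $K=n\log\zeta_\infty$.

Because $\hat\gamma^\top\mathcal T=0$, the derivative of $\sum\hat\gamma_i\log\zeta_i$ is $O(v_1)$. Therefore
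$$|\gamma|\log\zeta_\infty=\sum_i\hat\gamma_i\log\zeta^0_i+O(\delta)=b\log a+a\log\frac ba+\log\frac mb+O(\delta),$$
which proves (20).

It remains to consider a sink $u$ in $F_1$. With $\varphi=L(u)-1$, we have $(Au)_i\le\varphi$ for $1\le i\le l+1$, with equality where $u_i>0$. Summing rows $2,\dots,l+1$ with weights $\hat\gamma$ gives $|\gamma|\varphi\ge\alpha_lu_1\ge0$. In particular $u\ne0$.

If $u_1=0$, an index maximising $u_{i+1}/\gamma_i$ gives $\varphi\le0$, so $\varphi=0$. The vector $\mathcal T(u_2,\dots,u_{l+1})^\top$ is then non-positive and orthogonal to $\hat\gamma$. It must vanish, and so $u=\xi_2$.

If $u_1>0$, then $\varphi>0$, and row 1 gives $\varphi+u_{l+1}\le\eta u_l/b$. Hence $u_1$ and $u_{l+1}$ are $O(\eta D)$, where $D=\max_{2\le i\le l}u_i/\gamma_i>0$. At an index $i$ attaining $D$,
$$\varphi=(Au)_i\le\eta\big(t_{i-1}(u_1-D)+u_{l+1}/b\big)<0$$
for small $\eta$. This is a contradiction. ∎
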